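\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, geometry, enumitem, hyperref}

\def\R{\mathbb{R}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Periodic KPP equations: reversing the advection by averaging over one period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a periodic Fisher-KPP equation with growth rate $r$ and advection term $b$. Boutillon, Hamel and Roques showed that, when $r$ is an affine function of $b$, reversing the advection preserves the principal eigenvalue and exchanges the two spreading speeds. We prove their theorem in a few lines: a weighted average, over one period, of the adjoint eigenfunction for $-b$ is an eigenfunction for $b$. This average is positive by construction, so that no sign analysis, no comparison of spectra and no distinction of cases is needed. We also give a short proof of their second theorem, which compares the principal eigenvalue with the spreading speed when $b=0$.
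\end{abstract}

\noindent\textbf{Keywords:} Fisher-KPP equation; periodic advection; principal eigenvalue; spreading speeds; duality.

\medskip

\noindent\textbf{MSC 2020:} 35K57, 35B40, 34L15, 92D25.

\tableofcontents

\section{Introduction}

This article is concerned with two questions, raised and answered by Boutillon, Hamel and Roques~\cite{BHR}, about a population invading a periodic habitat:
\begin{enumerate}
\item When can the advection be reversed with no effect on persistence, and no effect on spreading other than an exchange of left and right?
\item In the absence of advection, how does the spreading speed compare with the ability of persistence?
\end{enumerate}
The population density $u(t,x)\ge0$ obeys the equation
\begin{equation}\label{eq:KPP}
\partial_tu=\partial_{xx}u-\partial_x(b(x)u)+f(x,u),\quad t>0,\ x\in\R.
\end{equation}
Our principal aim is a simple proof of the main theorem of~\cite{BHR}, which deals with the first question. We then treat the theorem on the second question, by an independent argument. We begin with the setting and with the two standard facts on which the statements rest.

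\subsubsection*{Assumptions}

We fix $\alpha\in(0,1)$, and ``periodic'' always means $1$-periodic in $x$. As in~\cite{BHR}, $b\in\mcc^{1,\alpha}(\R)$ and $f$ are periodic, both $f$ and $\partial_uf$ belong to $\mcc^{0,\alpha}_{\rm loc}(\R\times\R_+)$, and $f(\cdot,0)=0$. The ratio $f(x,u)/u$ decreases with $u>0$, and $f(x,u)\le b'(x)u$ for all $x$ once $u$ is large enough. The growth rate is $r:=\partial_uf(\cdot,0)$. Only $r$ and $b$ will play a role. Every pair of periodic functions $r\in\mcc^{0,\alpha}(\R)$, $b\in\mcc^{1,\alpha}(\R)$ can occur, as the example $f(x,u)=u(r(x)-u)$ shows.

\subsubsection*{Principal eigenvalues, persistence and spreading}

For $\lambda\in\R$, set
\[
\mcl_\lambda[r;b]\psi:=\psi''+(b+2\lambda)\psi'+(\lambda^2+\lambda b+r)\psi.
\]
The first standard fact comes from the Krein-Rutman theorem: there is exactly one real number $k_\lambda[r;b]$, called the principal eigenvalue, for which the problem
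\begin{equation}\label{eq:k}
\mcl_\lambda[r;b]\psi=k_\lambda[r;b]\,\psi\ \text{ in }\R,\qquad\psi>0,\qquad\psi\in\mcc^{2,\alpha}(\R)\text{ periodic}
\end{equation}
has a solution. The number $k_0[r;b]$ measures the ability of persistence.

The second fact is the Freidlin-G\"artner formula; see~\cite{GF} for $b=0$, and~\cite[Theorems~2.4,~2.5]{Wei} and~\cite[Theorem~1.14]{BHN} in general. If $k_0[r;b]>0$, then the solutions of~\eqref{eq:KPP} with continuous, compactly supported initial data $u_0\ge0$, $u_0\not\equiv0$, spread to the right and to the left with the respective speeds
\begin{equation}\label{eq:FG}
c_+[r;b]=\inf_{\lambda>0}\frac{k_\lambda[r;b]}{\lambda},\qquad c_-[r;b]=\inf_{\lambda>0}\frac{k_{-\lambda}[r;b]}{\lambda}.
\end{equation}
If $k_0[r;b]\le0$, the population dies out, and $c_\pm[r;b]:=-\infty$ by convention. Apart from these two facts, our proofs use only calculus.

\section{Main results}

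Section~\ref{sec:21} deals with the first question and Section~\ref{sec:22} with the second one. The statements are those of~\cite{BHR}, in their full generality. Our contribution lies in the proofs.

\subsection{Reversing the advection}\label{sec:21}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~2.2]{BHR}}]\label{thm:main}
Let $r\in\mcc^{0,\alpha}(\R)$ and $b\in\mcc^{1,\alpha}(\R)$ be periodic and satisfy one of the following conditions:
\begin{enumerate}[label=$(\roman*)$]
\item $r(x_0-\cdot)=r$ and $b(x_0-\cdot)=b$ for some $x_0\in\R$;
\item $r=\beta+\gamma b$ for some $\beta,\gamma\in\R$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
k_\lambda[r;b]=k_{-\lambda}[r;-b]\quad\text{for all }\lambda\in\R.
\end{equation}
In particular, $k_0[r;b]=k_0[r;-b]$ and $c_+[r;b]=c_-[r;-b]$.
\end{theorem}

Item~$(i)$ is a reflection, and the substance of the theorem is item~$(ii)$. We prove it by means of one formula: if $m$ is a positive periodic eigenfunction of the adjoint of $\mcl_{-\lambda}[r;-b]$, then
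\begin{equation}\label{eq:formula}
\phi(x):=\int_0^1e^{(\lambda+\gamma)s}\,m(x+s)\,ds
\end{equation}
is a positive periodic eigenfunction of $\mcl_\lambda[r;b]$, with the same eigenvalue.

For advection terms with zero mean, all four speeds agree.

\begin{corollary}[{\cite[Corollary~2.3]{BHR}}]\label{cor:mean}
If, in Theorem~$\ref{thm:main}$, one also has $\int_0^1b=0$, then
\[
c_+[r;b]=c_-[r;b]=c_+[r;-b]=c_-[r;-b].
\]
\end{corollary}

\subsubsection*{Comparison with earlier arguments}

The proof of item~$(ii)$ in~\cite[Section~3]{BHR} starts from a principal eigenfunction $\phi$ of $\mcl_0[r;b]$, the case $\gamma=0$ being set aside. A lemma with three cases shows that $\phi'+\gamma\phi$ does not vanish. Two solutions of the reversed equation are then built by nested quadratures, and a combination of them is shown to be periodic and positive. A last step passes from $\lambda=0$ to general $\lambda$.

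The algebra behind the theorem is older. Differentiation turns the backward equation of a one-dimensional diffusion into the forward equation with the opposite drift. This underlies Siegmund's duality~\cite{Sie}, and it is an instance of the commutation method, which compares the spectra of two products $QJ$ and $JQ$~\cite{Dei}. For periodic media, see Jack and Sollich~\cite[Section~2.2]{JS} and, regarding the effective drift and diffusivity, Frydel~\cite{Fry}. The closest work that we know of is that of Ren, Chernyak and Sinitsyn~\cite[Sections~IV and~VI]{RCS}, on the statistics of currents on a ring. They do not consider KPP equations, but for unit diffusion and a steady drift their duality relation reads $k_\lambda[0;b]=k_{-\lambda}[0;-b]$. Item~$(ii)$ can be reduced to this relation, since $\mcl_{\pm\lambda}[\beta+\gamma b;\pm b]=\mcl_{\pm(\lambda+\gamma)}[0;\pm(b-2\gamma)]+\beta+\gamma^2$. Their argument is to factor the operator, exchange the factors, deduce that the spectra agree, and compare the largest eigenvalues.

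Both~\cite{BHR} and~\cite{RCS} thus apply a first-order differential operator to an eigenfunction. The result could a priori change sign, and for one value of the parameter it vanishes identically. One must therefore treat that value separately, and either prove a sign lemma or use the position of the principal eigenvalue within the whole spectrum. We rely on the same duality, but we integrate over one period instead of differentiating. The function~\eqref{eq:formula} is visibly positive and periodic for all $\lambda$ and $\gamma$, including $\lambda+\gamma=0$. Nothing has to be factored or inverted, and the definition~\eqref{eq:k} is enough to conclude.

\subsection{Persistence and spreading without advection}\label{sec:22}

We now take $b=0$, and write $k_\lambda[r]:=k_\lambda[r;0]$ and $c_+[r]:=c_+[r;0]$.

\begin{theorem}[{\cite[Theorem~2.6]{BHR}}]\label{thm:second}
Below, $r$ and $\widetilde r$ denote periodic functions in $\mcc^{0,\alpha}(\R)$, and $k_0[r]>0$.
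\begin{enumerate}[label=$(\roman*)$]
\item Some $\widetilde r$ satisfies $k_0[\widetilde r]>k_0[r]$ and $0<c_+[\widetilde r]<c_+[r]$.
\item For each $M>0$, some $\widetilde r$ satisfies $k_0[\widetilde r]>M$ and $0<c_+[\widetilde r]<1/M$.
\item If $r$ is constant, $\widetilde r$ is not constant and $0<k_0[\widetilde r]\le k_0[r]=r$, then $0<c_+[\widetilde r]<c_+[r]=2\sqrt r$.
\item If $r$ is not constant, then $0<c_+[r]<2\sqrt{k_0[r]}$, and some constant $\widetilde r>0$ satisfies $k_0[\widetilde r]=\widetilde r<k_0[r]$ and $c_+[\widetilde r]=2\sqrt{\widetilde r}>c_+[r]$.
\end{enumerate}
\end{theorem}

In~\cite{BHR}, item~$(ii)$ is obtained by a compactness argument, as the growth rate tends to $-\infty$ outside a favorable zone. We keep their idea of a favorable zone, but we prescribe the eigenfunction and read off $\widetilde r$, so that no limit is taken. Items~$(iii)$ and~$(iv)$ are derived in~\cite{BHR} from Nadin's variational formula~\cite{Nad}, together with the convexity and analyticity of the principal eigenvalue. Here they follow by completing a square, as in the classical Picone identity.

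\paragraph{Outline of the paper.} Theorem~\ref{thm:main} and Corollary~\ref{cor:mean} are proved in Section~\ref{sec:3}, and Theorem~\ref{thm:second} in Section~\ref{sec:4}. Appendix~\ref{app}, which the proofs do not use, explains where formula~\eqref{eq:formula} comes from.

\section{Averaging over one period: proof of Theorem~\ref{thm:main}}\label{sec:3}

It is enough to prove~\eqref{eq:main}. Indeed, the choice $\lambda=0$ then gives $k_0[r;b]=k_0[r;-b]$. If this number is positive, then $c_+[r;b]=c_-[r;-b]$ by~\eqref{eq:FG}, and otherwise both speeds are $-\infty$. We fix $\lambda\in\R$, and note that
\begin{equation}\label{eq:reversed}
\mcl_{-\lambda}[r;-b]\psi=\psi''-(b+2\lambda)\psi'+(\lambda^2+\lambda b+r)\psi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item $(i)$]
We argue as in~\cite{BHR}. The reflection $x\mapsto x_0-x$ preserves $r$ and $b$ and changes the sign of first derivatives. Hence, if $\psi$ solves~\eqref{eq:k}, then $\psi(x_0-\cdot)$ is a positive periodic eigenfunction of the operator~\eqref{eq:reversed}, with eigenvalue $k_\lambda[r;b]$. This gives~\eqref{eq:main}.
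\end{proof}

For item~$(ii)$, recall that an operator and its adjoint share their principal eigenvalue: with $k:=k_{-\lambda}[r;-b]$, there is a positive periodic $m\in\mcc^{2,\alpha}(\R)$ such that
\begin{equation}\label{eq:adjoint}
m''+\big((b+2\lambda)m\big)'+(\lambda^2+\lambda b+r)m=km.
\end{equation}
Indeed, the left-hand side is $\mcl_\lambda[r+b';b]m$, so~\eqref{eq:k} provides such an $m$ with some eigenvalue $k'$ in place of $k$. Integrating by parts against a principal eigenfunction $\psi$ of~\eqref{eq:reversed} gives $k\int_0^1m\psi=k'\int_0^1m\psi$, whence $k'=k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item $(ii)$]
Set $\mu:=\lambda+\gamma$. Since $r=\beta+\gamma b$, equation~\eqref{eq:adjoint} reads
\begin{equation}\label{eq:m}
m''+2\lambda m'+(\lambda^2+\beta)m+(bm)'+\mu\,bm=km.
\end{equation}
For a continuous periodic function $v$, let $\A v(x):=\int_0^1e^{\mu s}v(x+s)\,ds$. If $v$ is of class $\mcc^1$, then $(\A v)'=\A(v')$ and
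\begin{equation}\label{eq:A}
\A(v'+\mu v)(x)=\int_0^1\frac{d}{ds}\big(e^{\mu s}v(x+s)\big)\,ds=(e^\mu-1)\,v(x).
\end{equation}
The function $\phi:=\A m\in\mcc^{2,\alpha}(\R)$ is positive and periodic. By~\eqref{eq:A}, used with $v=bm$ and then with $v=m$,
\[
\A\big((bm)'+\mu\,bm\big)=(e^\mu-1)\,bm=b\,(\phi'+\mu\phi).
\]
Applying $\A$ to~\eqref{eq:m} therefore gives
\[
\phi''+2\lambda\phi'+(\lambda^2+\beta)\phi+b\,(\phi'+\mu\phi)=k\phi,
\]
that is, $\mcl_\lambda[r;b]\phi=k\phi$. Hence $k=k_\lambda[r;b]$, which is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
The function $B(x):=\int_0^xb$ is now periodic. With $m$ as in~\eqref{eq:adjoint}, expanding the derivatives yields
\begin{equation}\label{eq:gauge}
\mcl_\lambda[r;-b](e^Bm)=e^B\big(m''+(b+2\lambda)m'+(\lambda^2+\lambda b+r+b')m\big)=k\,e^Bm.
\end{equation}
Thus $k_\lambda[r;-b]=k_{-\lambda}[r;-b]$ for all $\lambda$, and $c_+[r;-b]=c_-[r;-b]$. So far we have only used $\int_0^1b=0$, so that $c_+[r;b]=c_-[r;b]$ as well. Finally, $c_+[r;b]=c_-[r;-b]$ by Theorem~\ref{thm:main}.
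\end{proof}

\section{Persistence and spreading without advection: proof of Theorem~\ref{thm:second}}\label{sec:4}

For a positive function $\psi\in\mcc^2(\R)$, the equation $\mcl_\lambda[r;0]\psi=k\psi$ is equivalent to the Riccati equation
\begin{equation}\label{eq:riccati}
w'+w^2+r=k,\qquad\text{where }w:=\lambda+\frac{\psi'}{\psi}.
\end{equation}
We use it first to estimate $k_\lambda[r]$, and then to construct the function $\widetilde r$ of item~$(ii)$.

\begin{lemma}\label{lem:bounds}
For every periodic $r\in\mcc^{0,\alpha}(\R)$ and every $\lambda>0$,
\[
\max\Big(k_0[r],\ \lambda^2+\int_0^1r\Big)\le k_\lambda[r]\le k_0[r]+\lambda^2.
\]
The second inequality is strict unless $r$ is constant.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, let $\psi_\lambda$ solve~\eqref{eq:k} with $b=0$ and $\int_0^1\psi_\lambda^2=1$, and set $w_\lambda:=\lambda+\psi_\lambda'/\psi_\lambda$. Let $v\in\mcc^1(\R)$ be periodic with $\int_0^1v^2=1$. Multiplying~\eqref{eq:riccati} by $v^2$ and integrating by parts, we find
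\begin{equation}\label{eq:square}
k_\lambda[r]=E(v)+\int_0^1(v'-w_\lambda v)^2,\qquad\text{where }E(v):=\int_0^1\big(rv^2-(v')^2\big).
\end{equation}
The choice $v=\psi_\lambda$ gives $E(\psi_\lambda)=k_\lambda[r]-\lambda^2$. The choice $v=\psi_0$ then gives $k_\lambda[r]\ge E(\psi_0)=k_0[r]$. The choice $v=1$ gives $k_\lambda[r]=\int_0^1r+\int_0^1w_\lambda^2\ge\int_0^1r+\lambda^2$, because $w_\lambda$ has mean $\lambda$. Lastly, \eqref{eq:square} for the parameter $0$, with $v=\psi_\lambda$, reads
\[
k_0[r]=k_\lambda[r]-\lambda^2+\int_0^1(\psi_\lambda'-w_0\psi_\lambda)^2,
\]
which proves the upper bound. If equality holds, then $w_\lambda=w_0+\lambda$, and subtracting the equations~\eqref{eq:riccati} for $w_\lambda$ and $w_0$ leaves $2\lambda w_0=0$. For $\lambda>0$, this forces $w_0=0$, whence $r=k_0[r]$ is constant.
\end{proof}

The lower bound shows that
\begin{equation}\label{eq:positive}
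c_+[r]>0\quad\text{whenever }k_0[r]>0,
\end{equation}
since $k_\lambda[r]/\lambda$ is at least $k_0[r]/\lambda$ and tends to $+\infty$ as $\lambda\to+\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:second}, items $(i)$ and $(ii)$]
Given $M>0$, set $K:=M+4\pi^2$ and $\lambda:=2MK$. Choose a smooth periodic function $w$ which vanishes on $[0,1/2]$ and has mean $\lambda$, and define
\[
\widetilde r:=K-w'-w^2.
\]
The function $\psi(x):=\exp\int_0^x(w-\lambda)$ is positive and periodic, so $k_\lambda[\widetilde r]=K$ by~\eqref{eq:riccati}.

On $[0,1/2]$ we have $\widetilde r=K$, and a principal eigenfunction of $\mcl_0[\widetilde r;0]$ is there a positive solution of $y''+(K-k_0[\widetilde r])y=0$. For $\omega\ge2\pi$, every solution of $y''+\omega^2y=0$ has a zero in $[0,1/2]$. Hence $K-k_0[\widetilde r]<4\pi^2$, that is, $k_0[\widetilde r]>M$. By~\eqref{eq:positive} and~\eqref{eq:FG}, we get $0<c_+[\widetilde r]\le K/\lambda<1/M$. This proves item~$(ii)$. Item~$(i)$ follows by taking $M:=\max(k_0[r],1/c_+[r])$.
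\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}, items $(iii)$ and $(iv)$]
For a constant $\rho>0$, the eigenfunction $\psi=1$ gives $k_\lambda[\rho]=\lambda^2+\rho$, so that $k_0[\rho]=\rho$ and $c_+[\rho]=2\sqrt\rho$. If $r$ is not constant, then~\eqref{eq:positive} and Lemma~\ref{lem:bounds} with $\lambda:=\sqrt{k_0[r]}$ yield
\begin{equation}\label{eq:strict}
0<c_+[r]\le\frac{k_\lambda[r]}{\lambda}<\frac{k_0[r]+\lambda^2}{\lambda}=2\sqrt{k_0[r]}.
\end{equation}
Item~$(iv)$ then holds with any constant $\widetilde r$ such that $c_+[r]^2/4<\widetilde r<k_0[r]$. In the situation of item~$(iii)$, we apply~\eqref{eq:strict} to $\widetilde r$ and obtain $0<c_+[\widetilde r]<2\sqrt{k_0[\widetilde r]}\le2\sqrt r=c_+[r]$.
\end{proof}

\appendix

\section{Origin of the average in item~$(ii)$ of Theorem~\ref{thm:main}}\label{app}

We keep the notation of Section~\ref{sec:3}. The condition $r=\beta+\gamma b$ allows an exponential weight to put~\eqref{eq:m} in divergence form, with a constant growth rate. Namely, $U(x):=e^{\mu x}m(x)$ satisfies
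\[
U''+\big((b-2\gamma)U\big)'=(k-\beta-\gamma^2)\,U.
\]
It is then natural to consider the mass $V(x):=\int_x^{x+1}U$ contained in one period. The drift takes the same value at both ends of $[x,x+1]$, so integration over this interval gives
\[
V''+(b-2\gamma)V'=(k-\beta-\gamma^2)\,V.
\]
Removing the weight, one finds $e^{-\mu x}V(x)=\A m(x)$, which is~\eqref{eq:formula}. For $\mu\ne0$, the operator $\A$ is $e^\mu-1$ times the usual periodic Green operator of $d/dx+\mu$. This factor is what keeps it defined and positive for every real $\mu$.

Formula~\eqref{eq:formula} also accounts for two properties of the eigenfunctions found in~\cite{BHR}. Take $\lambda=0$ and $\gamma\ne0$. By~\eqref{eq:A}, $\phi'+\gamma\phi=(e^\gamma-1)m$, so this function has the strict sign of $\gamma$. If moreover $\int_0^1b=0$, then~\eqref{eq:gauge} shows that $(\phi'+\gamma\phi)e^B$ is a nonzero multiple of a principal eigenfunction of $\mcl_0[r;-b]$.

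\end{document}
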